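\documentclass[a4paper,10pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EF}{\bar{E}_{\F}}
\newcommand{\V}{\hat{\omega}_{\F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Implies}[2]{$\text{\ref{#1}}\implies\text{\ref{#2}}$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The mean orbital pseudo-metric and ICC quotients]{The mean orbital pseudo-metric for amenable groups and ICC quotients}
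\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37A30, 43A07, 20F24}
\keywords{Mean orbital pseudo-metric, F{\o}lner sequence, unique ergodicity, mean equicontinuity, FC-hypercentral group}

\begin{abstract}
Cai, Kwietniak, Li and Pourmand characterised continuity of the mean orbital pseudo-metric by a list of conditions, which includes continuous pointwise ergodicity and uniform convergence of ergodic averages. Their theorem extends to Abelian groups and is known to fail for the lamplighter group. We determine all countable amenable groups for which it holds along every left F{\o}lner sequence: they are the groups without a non-trivial quotient with infinite conjugacy classes (ICC). The same groups are the only ones for which mean equicontinuity along a left F{\o}lner sequence always implies Weyl mean equicontinuity. For each of the remaining groups we find exactly which implications between the conditions survive. Among finitely generated amenable groups, and also among connected amenable groups, the characterisation holds precisely for the groups of polynomial growth.
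\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable amenable group. A \emph{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms of a compact metric space $(X,d)$. A left F{\o}lner sequence $\F=(F_n)_{n\ge1}$ in $G$ determines the \emph{mean orbital pseudo-metric}
\[
\EF(x,y)=\limsup_{n\to\infty}\min_{\sigma}\frac{1}{|F_n|}\sum_{g\in F_n}d(gx,\sigma(g)y),
\]
where $\sigma$ runs over the permutations of $F_n$. It also determines the \emph{Besicovitch pseudo-metric}
\[
D_\F(x,y)=\limsup_{n\to\infty}\frac{1}{|F_n|}\sum_{g\in F_n}d(gx,gy).
\]
The \emph{Weyl pseudo-metric} $D_W$ is the supremum of $D_\F$ over all left F{\o}lner sequences. The system is called \emph{$\EF$-continuous}, \emph{$\F$-mean equicontinuous}, or \emph{Weyl mean equicontinuous} if, respectively, $\EF$, $D_\F$, or $D_W$ is continuous on $X\times X$. The first property is also known as $\F$-weak mean equicontinuity.

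For a single map these notions are well understood. Zheng and Zheng \cite{ZZ20} introduced the mean orbital pseudo-metric and showed that it is continuous exactly when the ergodic averages of continuous functions converge to continuous functions. Downarowicz and Weiss \cite{DW20} related uniform convergence of these averages to continuous pointwise ergodicity. Cai, Kwietniak, Li and Pourmand \cite[Theorem 4.4]{CKLP} proved that nine conditions of this kind are equivalent, one of them being that all orbit closures are uniquely ergodic and their measures vary continuously. They deduced a new proof that mean equicontinuity implies Weyl mean equicontinuity, and remarked that their arguments extend to countable Abelian groups.

These arguments start from the identity $\EF(gx,x)=0$, which comes from almost invariance of the sets $F_n$ on the \emph{right}. Invariance of the limits of empirical measures comes from almost invariance on the \emph{left}. Accordingly, the known extensions to non-Abelian groups assume either that $\F$ is a right (or two-sided) F{\o}lner sequence, or that the supports of invariant measures are dense in $X$; see Xu and Zheng \cite{XZ21}, Fuhrmann, Gr\"oger and Lenz \cite{FGL22}, and Fuhrmann, Gr\"oger and Hauser \cite{FGH25}. Brice\~no and Iommi \cite{BI26} treat semigroups, with convergence required along all left F{\o}lner sequences at once. Some hypothesis is needed: in \cite{FGH25} there is an action of the lamplighter group which is $\F$-mean equicontinuous and has an orbit closure with two ergodic measures. This example answers a question of Li, Ye and Yu \cite[Question 7]{LYY21}. These results do not say for which groups the theorem is true, and they do not cover even the discrete Heisenberg group.

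We settle this problem for all countable amenable groups. A group is \emph{ICC} if each of its elements other than the identity has an infinite conjugacy class. It is \emph{FC-hypercentral} if it has no non-trivial ICC quotient. All virtually nilpotent groups are FC-hypercentral, and there are no other finitely generated examples \cite{DM56,McL56}. Our main results are Theorems \ref{thm:main}, \ref{thm:converse} and \ref{thm:mean}. They show (see Corollary \ref{cor:groups}) that $G$ is FC-hypercentral if and only if any one of the following holds for all $G$-systems and all left F{\o}lner sequences $\F$:
\begin{enumerate}[label=(\alph*)]
\item\label{i:a} if the system is $\EF$-continuous, then every orbit closure is uniquely ergodic;
\item\label{i:b} if the averages along $\F$ of every continuous function converge pointwise to a continuous function, then they converge uniformly;
\item\label{i:c} if the system is $\EF$-continuous, then it is $\bar E_{\F'}$-continuous for every left F{\o}lner sequence $\F'$;
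\item\label{i:d} if the system is $\F$-mean equicontinuous, then it is Weyl mean equicontinuous.
\end{enumerate}
One of the nine conditions of \cite{CKLP} asks that the set of measures quasi-generated by a point depend continuously on the point. It needs an assumption on $\F$ even when $G=\mathbb Z$ (Remark \ref{rem:tempered}). For tempered sequences we retain it and weaken it to upper semicontinuity. The other eight conditions are equivalent along every left F{\o}lner sequence if $G$ is FC-hypercentral. If $G$ is not, then the only implications between them are those valid in all amenable groups. Behind both statements is a description of the elements $h\in G$ for which $\EF(hx,x)=0$ in every $\EF$-continuous system, for every $\F$: they form the FC-hypercentre of $G$ (Theorems \ref{thm:invariance} and \ref{thm:example}).

The same class of groups is familiar from the theory of random walks. FC-hypercentral groups have the Liouville property \cite{LZ98,Jaw04}, and our Lemma \ref{lem:liouville} is a variant of this fact for F{\o}lner averages. Bj\"orklund and Fish \cite{BF18} used these groups in an ergodic theorem for unitary representations along left F{\o}lner sequences. Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV19} proved that no other countable group is Choquet--Deny, and the corresponding result for strong amenability is in \cite{FTV19}. We borrow the switching elements of \cite{FTV19,FHTV19}, and the idea of decoding a product from its highest letter used in \cite{FHTV19,EK23}. Alpeev \cite{Alp21} combined these tools with F{\o}lner sets to separate left and right tail boundaries. In our problem the limits of the averages have to be continuous on a compact space, so we need estimates valid at all points of the group simultaneously. They are supplied by Lemmas \ref{lem:cancel} and \ref{lem:step}.

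In the last section we extend the positive result to locally compact groups. We also show that a connected amenable group satisfies it if and only if it has polynomial growth. We do not obtain a classification of all locally compact groups.

\section{Preliminaries}

Until Section \ref{sec:lc} the group $G$ is countable and amenable. A sequence $\F=(F_n)$ of non-empty finite subsets of $G$ is a \emph{left F{\o}lner sequence} if $|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. This property is preserved when each $F_n$ is replaced by a disjoint union of finitely many of its right translates. The sequence is \emph{tempered} if $|\bigcup_{k<n}F_k^{-1}F_n|\le C|F_n|$ for some $C$ and all $n$.

Let $(X,G)$ be a $G$-system. We write $\M(X)$ for the space of Borel probability measures on $X$. Its weak$^*$ topology is given by the Wasserstein distance
\[
W_1(\mu,\nu)=\sup\Bigl\{\int f\dd\mu-\int f\dd\nu\colon f\text{ is $1$-Lipschitz}\Bigr\}.
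\]
For a non-empty finite set $F\subset G$, a point $x\in X$ and a bounded function $f$ we put
\[
m(x,F)=\frac1{|F|}\sum_{g\in F}\delta_{gx},\qquad A_Ff(x)=\frac1{|F|}\sum_{g\in F}f(gx).
\]
Note that $m(x,Fh)=m(hx,F)$. By the Birkhoff--von Neumann theorem (see \cite[Lemma 3.3]{CKLP} and \cite[Appendix A]{XZ21}),
\begin{equation}\label{eq:W}
\EF(x,y)=\limsup_{n\to\infty}W_1(m(x,F_n),m(y,F_n)).
\end{equation}
The set $\V(x)$ of limit points of $(m(x,F_n))_{n\ge1}$ is compact and consists of invariant measures. If $\V(x)=\{\mu\}$, then $x$ is \emph{$\F$-generic} for $\mu$ and we write $\mu(x)=\mu$. The map $\V$ is \emph{upper semicontinuous} if $\{x\colon\V(x)\subset U\}$ is open for each open $U\subset\M(X)$. Continuity of $\V$ refers to the Hausdorff distance induced by $W_1$.

We use two results of Lindenstrauss \cite{Lin01}. Every left F{\o}lner sequence has a tempered subsequence. If $\F$ is tempered and $\mu$ is ergodic, then $\mu$-almost every point is $\F$-generic for $\mu$. We also need the following standard fact.

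\begin{lem}\label{lem:semi}
Let $u\colon X\to\mathbb R$ be bounded and upper semicontinuous, with $\int u\dd\mu\le0$ for every ergodic measure $\mu$. Then $\limsup_n\sup_{x\in X}A_{F_n}u(x)\le0$ for every left F{\o}lner sequence $(F_n)$.
\end{lem}
\begin{proof}
Otherwise there are $\eps>0$, $n_k\to\infty$ and $x_k\in X$ such that $A_{F_{n_k}}u(x_k)\ge\eps$ and $m(x_k,F_{n_k})$ converges to some $\nu$. The measure $\nu$ is invariant, and $\int u\dd\nu\ge\eps$ by the portmanteau theorem. This contradicts the ergodic decomposition of $\nu$.
\end{proof}

We count the trivial group as ICC. Let $H(G)$ be the intersection of all normal subgroups $N$ of $G$ for which $G/N$ is ICC. If an element has a finite conjugacy class modulo $H(G)$, then it has one modulo each such $N$, so it belongs to each such $N$. Hence $G/H(G)$ is ICC. The subgroup $H(G)$ is the \emph{FC-hypercentre} of $G$, and $G$ is FC-hypercentral exactly when $H(G)=G$.

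\section{The mean orbital pseudo-metric and the FC-hypercentre}

A left F{\o}lner sequence need not be almost invariant under right multiplication by elements of $H(G)$. Nevertheless, a function reproduced by its own averages behaves as if it were.

\begin{lem}\label{lem:liouville}
Let $(F_n)$ be a left F{\o}lner sequence and let $\phi\colon X\to\mathbb R$ be a bounded function with $\phi(x)=\limsup_nA_{F_n}\phi(x)$ for every $x\in X$. Then $\phi\circ h=\phi$ for every $h\in H(G)$.
\end{lem}
\begin{proof}
Let
\begin{equation}\label{eq:N}
N=\{h\in G\colon\phi(ghx)=\phi(gx)\text{ for all }g\in G,\ x\in X\}.
\end{equation}
An element $h$ lies in $N$ if and only if all conjugates of $h$ preserve $\phi$. So $N$ is a normal subgroup, and it suffices to prove that $G/N$ is ICC.

Suppose that the conjugacy class of $hN$ consists of the distinct cosets $c_1N,\dots,c_kN$. The sets $G_j=\{g\in G\colon ghg^{-1}\in c_jN\}$ form a partition of $G$, and $c_jG_j=G_j$. For $g\in G_j$ we have $gh\in c_jNg$, hence $\phi(ghx)=\phi(c_jgx)$. Therefore
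\[
\sum_{g\in F_n}\phi(ghx)=\sum_{j=1}^k\ \sum_{g\in F_n\cap G_j}\phi(c_jgx)=\sum_{j=1}^k\ \sum_{g\in c_jF_n\cap G_j}\phi(gx),
\]
and so
\[
|A_{F_n}\phi(hx)-A_{F_n}\phi(x)|\le\|\phi\|_\infty\sum_{j=1}^k\frac{|c_jF_n\triangle F_n|}{|F_n|}\to0 .
\]
Thus $\phi\circ h=\phi$. The argument applies equally to every conjugate of $h$, whence $h\in N$.
\end{proof}

\begin{prop}\label{prop:single}
Let $(F_n)$ be a tempered left F{\o}lner sequence and $f\in C(X)$. Assume that $\overline f=\limsup_nA_{F_n}f$ is upper semicontinuous and $\underline f=\liminf_nA_{F_n}f$ is lower semicontinuous. Then $\overline f$ is $H(G)$-invariant. If $G$ is FC-hypercentral, then $A_{F'_n}f\to\overline f$ uniformly for every left F{\o}lner sequence $(F_n')$.
\end{prop}
\begin{proof}
If $\mu$ is ergodic, then $\overline f=\underline f=\int f\dd\mu$ holds $\mu$-almost everywhere. So Lemma \ref{lem:semi} applies to both $\overline f-f$ and $f-\underline f$. Since $\overline f-f\ge-(f-\underline f)$, we obtain
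\begin{equation}\label{eq:cob}
\|A_{F_n'}(\overline f-f)\|_\infty\to0
\end{equation}
for every left F{\o}lner sequence $(F_n')$. Taking $F_n'=F_n$ we see that $\limsup_nA_{F_n}\overline f=\overline f$. By Lemma \ref{lem:liouville}, $\overline f$ is $H(G)$-invariant. If $H(G)=G$, then $A_{F_n'}\overline f=\overline f$, and \eqref{eq:cob} is the last assertion.
\end{proof}

\begin{thm}\label{thm:invariance}
Let $\F$ be a left F{\o}lner sequence and let $(X,G)$ be $\EF$-continuous. Then $\EF(hx,x)=0$ for all $h\in H(G)$ and $x\in X$.
\end{thm}
\begin{proof}
Fix $h$ and $x$. By \eqref{eq:W} there is a tempered subsequence of $\F$ along which $x$ is generic for some $\mu$ and $hx$ is generic for some $\nu$, with $W_1(\mu,\nu)=\EF(hx,x)$. Let $f$ be $1$-Lipschitz and form $\overline f$ and $\underline f$ along this subsequence. By \eqref{eq:W} both functions are $1$-Lipschitz with respect to $\EF$, hence continuous. Proposition \ref{prop:single} gives $\int f\dd\mu=\overline f(x)=\overline f(hx)=\int f\dd\nu$. Thus $\mu=\nu$.
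\end{proof}

\subsection{An example for every group with an ICC quotient}
We now show that in Theorem \ref{thm:invariance} no element can be added to $H(G)$.

\begin{thm}\label{thm:example}
Assume that $H(G)\ne G$. There exist a left F{\o}lner sequence $\F=(F_n)$, a $G$-system $(X,G)$, a point $z\in X$ with dense orbit, and a continuous map $p\colon X\to X$ whose values are fixed points of $G$, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{ex:1} $\displaystyle\lim_{n\to\infty}\ \sup_{x\in X}\frac1{|F_n|}\sum_{g\in F_n}d(gx,p(x))=0$;
\item\label{ex:2} $p(hz)=p(z)$ if and only if $h\in H(G)$;
\item\label{ex:3} there is a sequence $(c_n)$ in $G$ such that $\max_{g\in F_n}d(ghc_nx,p(x))\to0$ for all $h\in G$ and $x\in X$.
\end{enumerate}
In particular, $\EF(x,y)=D_\F(x,y)=d(p(x),p(y))$ is continuous, and $\EF(hz,z)>0$ for every $h\notin H(G)$.
\end{thm}

The point $z$ will be a function on $Q=G/H(G)$ which is almost unchanged by left multiplication by most elements of $F_n$, at every point of $Q$. The next three lemmas use only that $Q$ is a non-trivial ICC group. The first provides the switching elements of \cite{FTV19,FHTV19}.

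\begin{lem}\label{lem:switch}
For every finite set $A\subset Q$ there is $s\in Q\setminus A$ such that $s^{-1}as\notin A$ for all $a\in A\setminus\{e\}$.
\end{lem}
\begin{proof}
For $a\ne e$ and $b\in Q$ the set $\{s\colon s^{-1}as=b\}$ is empty or is a coset of the centraliser of $a$, which has infinite index. Points are cosets of the trivial subgroup, which also has infinite index. By Neumann's lemma \cite{Neu54}, a group is not covered by finitely many cosets of subgroups of infinite index.
\end{proof}

Fix positive integers $L,M$ and a finite symmetric set $K\subset Q$ containing $e$. We choose $s_1,\dots,s_M\in Q$ by induction. Put
\[
P_i=\bigl(K\cup\{s_j^{\pm1}\colon j<i\}\bigr)^{2L+2}\qquad(1\le i\le M+1),
\]
and let $s_i$ be given by Lemma \ref{lem:switch} for $A=P_i^3$. The sets $P_i$ are symmetric, contain $K$, and increase with $i$. For $a,b,a',b'\in P_i$ the choice of $s_i$ gives
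\begin{gather}
as_i^{\pm1}b\notin P_i,\label{eq:S1}\\
s_i^{-1}as_ib\notin P_i\quad\text{if }a\ne e,\label{eq:S2}\\
as_ib=a's_ib'\implies a=a'.\label{eq:S3}
\end{gather}
For \eqref{eq:S3}, note that the equality implies $s_i^{-1}(a'^{-1}a)s_i=b'b^{-1}$.

A \emph{word of length $k$}, where $0\le k\le L$, is a formal expression
\begin{equation}\label{eq:word}
w=u_0s_{j_1}u_1\cdots s_{j_k}u_k
\end{equation}
with $u_0,\dots,u_k\in K$ and \emph{pairwise distinct} indices $j_1,\dots,j_k\in\{1,\dots,M\}$. Its \emph{value} is the corresponding product in $Q$. The word \emph{starts with} $s_i$ if $k\ge1$, $u_0=e$ and $j_1=i$.

\begin{lem}\label{lem:cancel}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{can:1} The value of a word of positive length does not belong to $K$.
\item\label{can:2} For $h\in Q$ and $0\le k\le L$ let $I_k(h)$ be the set of indices $i$ such that $s_ih$ is the value of a word of length at most $k$ which does not start with $s_i$. Then $|I_k(h)|\le k+1$. If $h\in K$, then $I_k(h)$ is empty.
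\end{enumerate}
\end{lem}
\begin{proof}
\ref{can:1} If $\ell$ is the largest index in the word, then the value lies in $P_\ell s_\ell P_\ell$. By \eqref{eq:S1} it is not in $P_\ell\supset K$.

\ref{can:2} For each $i\in I_k(h)$ fix a word $w_i$ as in the definition, so that $h=s_i^{-1}w_i$ in $Q$. Let $\ell_i$ be the maximum of $i$ and all indices occurring in $w_i$. Then $h\in P_{\ell_i+1}$. We claim that $h\notin P_{\ell_i}$, and consider three cases.

If all indices in $w_i$ are less than $i$, then $h\in s_i^{-1}P_i$, and \eqref{eq:S1} applies.

If $i$ is the largest index in $w_i$, then $w_i=as_ib$, where $a$ and $b$ are words with indices less than $i$. The value of $a$ is not $e$. Indeed, if $a$ has positive length this follows from \ref{can:1}, and otherwise it holds because $w_i$ does not start with $s_i$. So \eqref{eq:S2} applies.

If $\ell_i>i$, then
\begin{equation}\label{eq:split}
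h=(s_i^{-1}a_i)\,s_{\ell_i}b_i,
\end{equation}
where $a_i$ and $b_i$ are the parts of $w_i$ before and after $s_{\ell_i}$. Both $s_i^{-1}a_i$ and $b_i$ belong to $P_{\ell_i}$, so \eqref{eq:S1} applies. The claim is proved.

In particular, $I_k(h)$ is empty when $h\in K$. Since the sets $P_j$ increase, the claim also shows that all the numbers $\ell_i$ have a common value $\ell$. Every $i\in I_k(h)\setminus\{\ell\}$ falls under the third case. This case cannot occur for $k=0$, so $|I_0(h)|\le1$. Let $k\ge1$. By \eqref{eq:S3} and \eqref{eq:split}, the element $h'=s_i^{-1}a_i$ is the same for all $i\in I_k(h)\setminus\{\ell\}$. The word $a_i$ has length at most $k-1$ and does not start with $s_i$. Hence $I_k(h)\setminus\{\ell\}\subset I_{k-1}(h')$, and the bound follows by induction on $k$.
\end{proof}

\begin{lem}\label{lem:step}
Let $L\ge2$ and $M=2L^2$. Let $T\subset Q$ be a finite symmetric set containing $e$, and let $\phi\colon Q\to[0,1]$ vanish outside $T$. There are $s_1,\dots,s_M\in Q$ and a finitely supported function $\psi\colon Q\to[0,1)$ with the following properties, where $\phi'=\max\{\phi,\psi\}$:
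\begin{enumerate}[label=(\roman*)]
\item\label{st:1} the sets $Ts_1,\dots,Ts_M$ are pairwise disjoint, and $\psi=0$ on $T$;
\item\label{st:2} $|\psi(th)-\psi(h)|\le1/L$ for all $t\in T$ and $h\in Q$;
\item\label{st:3} for every $h\in Q$ the inequality
\[
\max_{t\in T}|\phi'(ts_ih)-\phi'(h)|\le2/L
\]
holds for all but at most $2L$ indices $i$, and it holds for all $i$ if $h\in T$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $K=T^L$ and choose $s_1,\dots,s_M$ as above. For $u\in K$ let $|u|$ be the least $r\ge0$ with $u\in T^r$. To a word \eqref{eq:word} of length $k\ge1$ we assign the weight
\[
\wt(w)=\phi(u_k)-\frac{k+|u_0|+\dots+|u_{k-1}|}{L}.
\]
Let $\psi(h)$ be the maximum of $0$ and the weights of all words of positive length with value $h$. There are finitely many words, so $\psi$ has finite support, and $0\le\psi\le1-1/L$. Note that a word of positive weight has $k\le L-1$ and $|u_0|\le L-2$.

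\ref{st:1} If $j<i$, then $T^2s_j\subset P_i$, while $s_i\notin P_i$. So $Ts_i\cap Ts_j=\emptyset$. By Lemma \ref{lem:cancel}\ref{can:1}, $\psi$ vanishes on $K\supset T$.

\ref{st:2} Suppose that $\psi(h)=\wt(w)>0$, where $w$ has value $h$. Replacing $u_0$ by $tu_0\in K$ gives a word with value $th$ and weight at least $\wt(w)-1/L$. Hence $\psi(th)\ge\psi(h)-1/L$, an inequality which is trivial when $\psi(h)=0$. Now use the symmetry of $T$.

\ref{st:3} Fix $h$. We first show that
\begin{equation}\label{eq:lower}
\psi(s_ih)\ge\phi'(h)-1/L
\end{equation}
for all but at most $L-1$ indices $i$. We may assume that $\phi'(h)>0$. If $\phi'(h)=\phi(h)$, then $h\in T$, and the word $es_ih$ proves \eqref{eq:lower} for every $i$. This covers all $h\in T$, since $\psi=0$ on $T$. Otherwise $\phi'(h)=\wt(w)$ for a word $w$ with value $h$ and length at most $L-1$. Then $es_iw$ is a word for every $i$ not occurring in $w$, and it proves \eqref{eq:lower}.

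Now let $i\notin I_L(h)$. Every word with value $s_ih$ has the form $es_iw'$, where $w'$ is a word with value $h$. Its weight is $\phi(h)-1/L$ if $w'$ has length $0$, and $\wt(w')-1/L$ otherwise. Hence
\begin{equation}\label{eq:upper}
\psi(s_ih)\le\phi'(h).
\end{equation}
Moreover, $s_ih$ is not the value of a word of length $0$, that is, $s_ih\notin K\supset T^2$. So for $t\in T$ we have $ts_ih\notin T$, and $\phi'(ts_ih)=\psi(ts_ih)$. Together with \ref{st:2}, the bounds \eqref{eq:lower} and \eqref{eq:upper} give the required inequality. By Lemma \ref{lem:cancel}\ref{can:2} we have excluded at most $(L-1)+(L+1)$ indices, and none if $h\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\pi\colon G\to Q$ be the quotient map and let $(B_n)$ be any left F{\o}lner sequence in $G$. Put $L_n=n+1$ and $M_n=2L_n^2$, and let $\phi_0$ be the indicator function of $\{e\}\subset Q$.

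At step $n\ge1$ choose a finite symmetric set $T_n\subset Q$ containing $e$, $\pi(B_n)$, $\supp\phi_{n-1}$, and the first $n$ elements in a fixed enumeration of $Q$. For $n\ge2$ we also require that
\begin{equation}\label{eq:Tn}
T_{n-1}\subset T_n\quad\text{and}\quad T_{n-1}^2s_{n-1,i}T_{n-1}\subset T_n\quad(1\le i\le M_{n-1}).
\end{equation}
Lemma \ref{lem:step}, applied to $L_n$, $T_n$ and $\phi_{n-1}$, gives elements $s_{n,1},\dots,s_{n,M_n}$ and a function $\psi_n$. Put $\phi_n=\max\{\phi_{n-1},\psi_n\}$. Choose $\tilde s_{n,i}\in\pi^{-1}(s_{n,i})$ and define
\[
F_n=\bigcup_{i=1}^{M_n}B_n\tilde s_{n,i},\qquad z=\sup_{n\ge0}\phi_n\in[0,1]^Q.
\]
The union is disjoint by Lemma \ref{lem:step}\ref{st:1}, so $\F=(F_n)$ is a left F{\o}lner sequence. We have $z=\phi_{n-1}$ on $T_n$. It follows that $z(e)=1$ and $z(q)<1$ for $q\neq e$. Since $z=\sup\{\phi_n,\psi_{n+1},\psi_{n+2},\dots\}$, Lemma \ref{lem:step}\ref{st:2} yields
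\begin{equation}\label{eq:keep}
|z(th)-z(h)|\le\max\bigl\{|\phi_n(th)-\phi_n(h)|,\,1/L_{n+1}\bigr\}\qquad(t\in T_{n+1},\ h\in Q).
\end{equation}
As $T_ns_{n,i}\subset T_{n+1}$, we conclude from Lemma \ref{lem:step}\ref{st:3} that for each $h\in Q$
\begin{equation}\label{eq:good}
\max_{t\in T_n}|z(ts_{n,i}h)-z(h)|\le2/L_n
\end{equation}
for all but at most $2L_n$ indices $i$, and for all $i$ if $h\in T_n$. Consequently,
\begin{equation}\label{eq:avg}
\frac1{|F_n|}\sum_{g\in F_n}|z(\pi(g)h)-z(h)|\le\frac2{L_n}+\frac{2L_n}{M_n}=\frac3{L_n}\qquad\text{for all }h\in Q.
\end{equation}

Let $G$ act on $[0,1]^Q$ by $(gx)(q)=x(q\pi(g))$. We use the metric $d(x,y)=\sum_q\alpha_q|x(q)-y(q)|$, where $\alpha_q>0$ and $\sum_q\alpha_q=1$. Let $X$ be the orbit closure of $z$, and let $p(x)$ be the constant function with value $x(e)$. The map $p$ is continuous, its values are fixed by $G$, and \ref{ex:2} holds.

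By \eqref{eq:avg}, the inequality $|F_n|^{-1}\sum_{g\in F_n}|x(\pi(g))-x(e)|\le3/L_n$ holds on the orbit of $z$, hence on $X$. For $q=\pi(k)$ and $x\in X$ it gives
\[
\frac1{|F_n|}\sum_{g\in F_n}|(gx)(q)-x(e)|\le\frac3{L_n}+\frac{|kF_n\triangle F_n|}{|F_n|}.
\]
Summing over $q$ with the weights $\alpha_q$, we get \ref{ex:1} by dominated convergence. In particular, $p(x)\in X$ for every $x\in X$.

To prove \ref{ex:3}, put $c_n=\tilde s_{n+1,1}$. Suppose first that $x=kz$ with $k\in G$, and fix $q\in Q$ and $h\in G$. For large $n$ the elements $q$, $\pi(h)$ and $\pi(k)$ lie in $T_n$. Then $q\pi(gh)\in T_{n+1}$ for all $g\in F_n$, by \eqref{eq:Tn}. So \eqref{eq:good}, with $n+1$ in place of $n$, gives
\[
|(ghc_nx)(q)-x(e)|=|z(q\pi(gh)s_{n+1,1}\pi(k))-z(\pi(k))|\le2/L_{n+1}
\]
for all $g\in F_n$. This proves \ref{ex:3} for such $x$. Any other $x\in X$ is the limit of a sequence $(k_jz)$ with the elements $\pi(k_j)$ pairwise distinct. Each $\phi_n$ has finite support, so \eqref{eq:keep} implies $|x(t)-x(e)|\le1/L_{n+1}$ for all $n$ and all $t\in T_{n+1}$. Hence $x=p(x)$ is a fixed point, and \ref{ex:3} is trivial.

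The last sentence of the theorem follows from \ref{ex:1}, \ref{ex:2} and \eqref{eq:W}.
\end{proof}

\section{\texorpdfstring{$\EF$}{E}-continuity and mean equicontinuity}

In the next theorem the conditions \ref{c1}--\ref{c9} are numbered as in \cite[Theorem 4.4]{CKLP}. The implications valid in all amenable groups are essentially known (compare \cite{XZ21,FGH25,BI26}), and we include their short proofs. The new part is the assertion about FC-hypercentral groups.

\begin{thm}\label{thm:main}
Let $\F=(F_n)$ be a left F{\o}lner sequence in a countable amenable group $G$ and let $(X,G)$ be a $G$-system. Consider the following statements:
\begin{enumerate}[label=(\arabic*),ref=(\arabic*)]
\item\label{c1} $(X,G)$ is $\EF$-continuous;
\item\label{c2} the map $\V$ is continuous;
\item\label{c3} the maps $m(\cdot,F_n)\colon X\to\M(X)$, $n\ge1$, are uniformly equicontinuous;
\item\label{c4} every orbit closure $\overline{Gx}$ carries exactly one invariant measure, and this measure depends continuously on $x$;
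\item\label{c5} every point is $\F$-generic for an ergodic measure, and $x\mapsto\mu(x)$ is continuous;
\item\label{c6} every point is $\F$-generic, and $x\mapsto\mu(x)$ is continuous;
\item\label{c7} for every $f\in C(X)$ the averages $A_{F_n}f$ converge pointwise to a continuous function;
\item\label{c8} for every $f\in C(X)$ there is $f^*\in C(X)$ with $\sup_{h\in G}|A_{F_nh}f(x)-f^*(x)|\to0$ for every $x\in X$;
\item\label{c9} for every $f\in C(X)$ the averages $A_{F_n}f$ converge uniformly;
\item\label{c10} for every $f\in C(X)$ there is a $G$-invariant $f^*\in C(X)$ such that $A_{F'_n}f\to f^*$ uniformly for every left F{\o}lner sequence $(F'_n)$;
\item\label{c11} the map $\V$ is upper semicontinuous.
\end{enumerate}
The conditions \ref{c4}, \ref{c8} and \ref{c10} are always equivalent, and
\begin{equation}\label{eq:diagram}
\begin{gathered}
\text{\ref{c4}}\Rightarrow\text{\ref{c5}}\Rightarrow\text{\ref{c6}}\Leftrightarrow\text{\ref{c7}}\Rightarrow\text{\ref{c1}},\qquad
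\text{\ref{c4}}\Rightarrow\text{\ref{c9}}\Rightarrow\text{\ref{c3}}\Rightarrow\text{\ref{c1}},\\
\text{\ref{c9}}\Rightarrow\text{\ref{c7}},\qquad
\text{\ref{c1}}\Rightarrow\text{\ref{c2}}\Rightarrow\text{\ref{c11}}.
\end{gathered}
\end{equation}
If $G$ is FC-hypercentral, then \ref{c1} and \ref{c3}--\ref{c10} are equivalent. If, in addition, $\F$ is tempered, then all eleven conditions are equivalent.
\end{thm}
\begin{proof}
\Implies{c10}{c4}: The formula $\int f\dd\mu(x)=f^*(x)$ defines a continuous map $x\mapsto\mu(x)$. Each $f^*$ is constant on $\overline{Gx}$. If $\nu$ is an invariant measure on $\overline{Gx}$, then $\int f\dd\nu=\int A_{F_n}f\dd\nu\to f^*(x)$, so $\nu=\mu(x)$.

\ref{c10} $\implies$ \ref{c8} and \ref{c9}: Use $A_{F_nh}f(x)=A_{F_n}f(hx)$ and the invariance of $f^*$.

\ref{c4} or \ref{c8} $\implies$ \ref{c10}: Under either assumption $A_{F_n}f$ converges pointwise to a $G$-invariant continuous function $f^*$. By dominated convergence, $\int(f-f^*)\dd\mu=0$ for every invariant $\mu$. Apply Lemma \ref{lem:semi} to $\pm(f-f^*)$.

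The implications \Implies{c4}{c5}, \Implies{c5}{c6}, \Implies{c9}{c7} and \Implies{c2}{c11}, and the equivalence of \ref{c6} and \ref{c7}, are immediate. By \eqref{eq:W}, each of \ref{c3} and \ref{c6} implies \ref{c1}.

\Implies{c9}{c3}: A uniformly convergent sequence in $C(X)$ is uniformly equicontinuous, and the integrals of continuous functions define the uniform structure of $\M(X)$.

\Implies{c1}{c2}: If $m(x,F_{n})\to\mu$ along a subsequence, then $m(y,F_n)\to\nu$ along a further subsequence, and $W_1(\mu,\nu)\le\EF(x,y)$. So the Hausdorff distance between $\V(x)$ and $\V(y)$ is at most $\EF(x,y)$.

From now on let $G$ be FC-hypercentral.

\Implies{c11}{c10}, for tempered $\F$: For $f\in C(X)$ the functions
\[
\limsup_nA_{F_n}f(x)=\max_{\mu\in\V(x)}\int f\dd\mu,\qquad\liminf_nA_{F_n}f(x)=\min_{\mu\in\V(x)}\int f\dd\mu
\]
are upper and lower semicontinuous, respectively. Proposition \ref{prop:single} gives \ref{c10}.

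\Implies{c1}{c10}: Let $\F'$ be a tempered subsequence of $\F$. Since $\bar E_{\F'}\le\EF$, condition \ref{c1} holds for $\F'$, and hence so does \ref{c11}. By the previous step we get \ref{c10}, a condition in which the sequence $\F'$ does not appear.
\end{proof}

For all other groups the situation is the opposite.

\begin{thm}\label{thm:converse}
Let $G$ be a countable amenable group which is not FC-hypercentral. There is a $G$-system with a dense orbit which does not satisfy \ref{c4} and which, for each of the following statements, admits a left F{\o}lner sequence making it true:
\begin{enumerate}[label=(\roman*)]
\item\label{v1} \ref{c5} and \ref{c9} hold;
\item\label{v2} \ref{c9} holds and \ref{c5} fails;
\item\label{v3} \ref{c3} holds and \ref{c6} fails;
\item\label{v4} \ref{c5} holds and \ref{c3} fails.
\end{enumerate}
Consequently, an implication between two of the conditions \ref{c1}, \ref{c3}--\ref{c10} holds for all $G$-systems and all left F{\o}lner sequences only if it follows from \eqref{eq:diagram} and the equivalence of \ref{c4}, \ref{c8} and \ref{c10}.
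\end{thm}
\begin{proof}
Take $X$, $z$, $p$, $(F_n)$ and $(c_n)$ from Theorem \ref{thm:example}, and fix $h\notin H(G)$. The orbit closure $X$ of $z$ contains the distinct fixed points $p(z)$ and $p(hz)$, so \ref{c4} fails. By Theorem \ref{thm:example}\ref{ex:1},
\begin{equation}\label{eq:two}
m(x,F_n)\to\delta_{p(x)}\quad\text{and}\quad m(x,F_nh)\to\delta_{p(hx)}\quad\text{uniformly in }x\in X.
\end{equation}

\ref{v1} Use $(F_n)$.

\ref{v2} Use $(F_n\cup F_nh)$. If $g\in F_n\cap F_nh$, say $g=g'h$ with $g'\in F_n$, then
\[
0<d(p(z),p(hz))\le d(gz,p(z))+d(g'hz,p(hz)).
\]
Summing over such $g$ and using Theorem \ref{thm:example}\ref{ex:1}, we find that $|F_n\cap F_nh|/|F_n|\to0$. So the empirical measures converge uniformly to $\frac12(\delta_{p(x)}+\delta_{p(hx)})$, which is not ergodic for $x=z$.

\ref{v3} Use $F_1,F_1h,F_2,F_2h,\dots$. The empirical measure maps are uniformly equicontinuous by \eqref{eq:two}, and $z$ is not generic.

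\ref{v4} Use $F_1c_1,F_1hc_1,F_2c_2,F_2hc_2,\dots$. By Theorem \ref{thm:example}\ref{ex:3}, every $x$ is generic for $\delta_{p(x)}$, so \ref{c5} holds. If \ref{c3} held as well, the convergence would be uniform. But for $x_n=c_n^{-1}z$ we have $m(x_n,F_nc_n)\to\delta_{p(z)}$ and $m(x_n,F_nhc_n)\to\delta_{p(hz)}$.

For the last assertion, \ref{v2} shows that neither \ref{c9} nor \ref{c6} implies \ref{c5} or \ref{c4}. Next, \ref{v3} shows that neither \ref{c3} nor \ref{c1} implies any of \ref{c4}, \ref{c5}, \ref{c6}, \ref{c9}. Finally, \ref{v4} shows that none of \ref{c5}, \ref{c6}, \ref{c1} implies any of \ref{c3}, \ref{c4}, \ref{c9}. Up to the stated equivalences, these are all the remaining pairs.
\end{proof}

\begin{rem}\label{rem:tempered}
Condition \ref{c2} is not equivalent to the others for arbitrary F{\o}lner sequences, even in $\mathbb Z$. Let $S\colon X\to X$ be a minimal homeomorphism which is not uniquely ergodic, and put $Y_n=\{m(y,[0,n))\colon y\in X\}$. By minimality there is $r_n$ such that, for every $x\in X$, the measures $m(x,[j,j+n))$ with $0\le j\le r_n$ are $1/n$-dense in $Y_n$. List these intervals in order of increasing $n$. For the resulting F{\o}lner sequence, $\V(x)$ is the set of all limit points of sequences $(\mu_n)$ with $\mu_n\in Y_n$. Thus $\V$ is constant, although \ref{c4} fails.
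\end{rem}

\begin{rem}
In \ref{c11} upper semicontinuity cannot be replaced by lower semicontinuity, even for $G=\mathbb Z$ and $F_n=[0,n)$. Let $\theta_k=\log\log(|k|+3)$. Let $X\subset\mathbb C\times\mathbb R$ consist of the unit circle in $\mathbb C\times\{0\}$ and the points $z_k=(e^{i\theta_k},1/(k+\frac12))$, $k\in\mathbb Z$. The map which fixes the circle pointwise and sends $z_k$ to $z_{k+1}$ is a homeomorphism. For fixed $k$, the distance from $m(z_k,F_n)$ to the Dirac measure at $(e^{i\theta_n},0)$ tends to $0$. So $\V(z_k)$ consists of all Dirac measures on the circle. Hence $\V$ is lower semicontinuous, and \ref{c4} fails.
\end{rem}

We turn to mean equicontinuity. The passage through the product system follows \cite{FGL22,CKLP,XZ21}.

\begin{thm}\label{thm:mean}
If $G$ is FC-hypercentral, then for every left F{\o}lner sequence $\F$ and every $G$-system the following conditions are equivalent:
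\begin{enumerate}[label=(\roman*)]
\item\label{m1} $(X,G)$ is $\F$-mean equicontinuous;
\item\label{m2} $(X\times X,G)$ is $\EF$-continuous;
\item\label{m3} $(X,G)$ is Weyl mean equicontinuous.
\end{enumerate}
If $G$ is not FC-hypercentral, then for some $\F$ there is a $G$-system with a dense orbit which satisfies \ref{m1} and not \ref{m3}.
\end{thm}
\begin{proof}
\Implies{m1}{m2}: With the sum metric on $X\times X$ we have
\[
\EF((x,y),(x',y'))\le D_\F(x,x')+D_\F(y,y').
\]

\Implies{m2}{m3}: Apply Theorem \ref{thm:main}\ref{c10} to the function $d\in C(X\times X)$. We get $D_{\F'}=d^*$ for every left F{\o}lner sequence $\F'$, so $D_W=d^*$ is continuous.

\Implies{m3}{m1}: This follows from $D_\F\le D_W$.

If $H(G)\ne G$, then the system of Theorem \ref{thm:example} satisfies \ref{m1}. Fix $h\notin H(G)$ and choose $g_k\in G$ with $g_kz\to p(z)$. Using the F{\o}lner sequence $(F_nhg_k^{-1})_{n\ge1}$ we obtain
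\[
D_W(g_kz,p(z))\ge D_\F(hz,p(z))=d(p(hz),p(z))>0
\]
for every $k$. So \ref{m3} fails.
\end{proof}

\begin{cor}\label{cor:groups}
A countable amenable group $G$ is FC-hypercentral if and only if any one of the statements \ref{i:a}--\ref{i:d} of the introduction holds for all $G$-systems and all left F{\o}lner sequences. For finitely generated $G$ this happens if and only if $G$ is virtually nilpotent.
\end{cor}
\begin{proof}
For FC-hypercentral groups apply Theorems \ref{thm:main} and \ref{thm:mean}. For the other groups, \ref{i:a}, \ref{i:b} and \ref{i:d} fail by parts \ref{v1} and \ref{v4} of Theorem \ref{thm:converse} and by Theorem \ref{thm:mean}. To disprove \ref{i:c}, take the system of Theorem \ref{thm:example} and a two-sided F{\o}lner sequence $\F'$, which exists in every countable amenable group. Then $\bar E_{\F'}$ vanishes on $Gz\times Gz$. It is positive on a pair of distinct fixed points in $\overline{Gz}$, so it is not continuous. The last sentence follows from \cite{DM56,McL56}.
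\end{proof}

\section{Locally compact groups}\label{sec:lc}

In this section $G$ is a locally compact second countable amenable group with left Haar measure $|\cdot|$, and actions are jointly continuous. As in \cite{FGH25}, a left F{\o}lner sequence consists of compact sets of positive measure with $|CF_n\triangle F_n|/|F_n|\to0$ for every non-empty compact $C\subset G$. Sums over $F_n$ become Haar integrals, and \eqref{eq:W} is the definition of $\EF$. Lemma \ref{lem:semi} and the part of Theorem \ref{thm:main} valid for all amenable groups hold with the same proofs. An element of a locally compact group is \emph{bounded} if its conjugacy class is relatively compact.

\begin{thm}\label{thm:lc}
Assume that every non-trivial quotient of $G$ by a closed normal subgroup has a bounded element other than the identity; for example, let $G$ be nilpotent. Then, for every $G$-system and every left F{\o}lner sequence $\F$, the conditions \ref{c1} and \ref{c3}--\ref{c10} are equivalent, and $\F$-mean equicontinuity is equivalent to Weyl mean equicontinuity.
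\end{thm}
\begin{proof}
It is enough to show that \ref{c1} implies \ref{c10}, since the proof of Theorem \ref{thm:mean} then applies unchanged. By \cite[Theorem 3.4]{FGH25}, an $\EF$-continuous system satisfies \ref{c7} along a subsequence of $\F$, which we denote by $(F_n)$ again. Fix $f\in C(X)$ and let $\phi\in C(X)$ be the pointwise limit of $A_{F_n}f$. If $\mu$ is ergodic, then the mean ergodic theorem and the continuity of $\phi$ show that $\phi=\int f\dd\mu$ on $\supp\mu$. By Lemma \ref{lem:semi}, $\|A_{F'_n}(f-\phi)\|_\infty\to0$ for every left F{\o}lner sequence $(F_n')$. In particular, $A_{F_n}\phi\to\phi$ pointwise. It remains to prove that $\phi$ is $G$-invariant.

The normal subgroup $N$ defined by \eqref{eq:N} is closed. Suppose that $hN$ is bounded in $G/N$, and choose a compact set $C\subset G$ such that all conjugates of $h$ lie in $CN$. The function $u(y)=\max_{c\in C}|\phi(cy)-\phi(y)|$ is continuous and vanishes on the support of each ergodic measure. So $\|A_{F_n}u\|_\infty\to0$ by Lemma \ref{lem:semi}. Since $gh\in CNg$, we have $|\phi(ghx)-\phi(gx)|\le u(gx)$ for all $g$ and $x$. Averaging over $g\in F_n$ and letting $n\to\infty$ gives $\phi(hx)=\phi(x)$. The same holds for all conjugates of $h$, so $h\in N$. By the assumption on $G$, we conclude that $N=G$.
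\end{proof}

For connected groups we have a converse. We use the following classical facts. A connected locally compact group has a compact normal subgroup with a Lie quotient \cite{MZ55}. A connected Lie group is amenable if and only if its quotient by the radical is compact \cite{Pat88}. It has polynomial growth if and only if its Lie algebra is of \emph{type R}, that is, all eigenvalues of all operators $\ad Y$ are purely imaginary. Polynomial growth passes to quotients and to extensions with compact kernel. For the facts on growth see \cite{Gui73,Jen73}. The next lemma is a standard piece of structure theory; for the corresponding dichotomy for random walks see \cite{Jaw95}.

\begin{lem}\label{lem:lie}
Let $G$ be a non-trivial connected amenable Lie group. If its Lie algebra $\mathfrak g$ is of type R, then $G$ has a bounded element other than the identity. Otherwise there is a continuous homomorphism $\rho$ from $G$ to the group of similarities of a Euclidean space $V\neq0$, whose image contains all translations and a similarity which is not an isometry.
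\end{lem}
\begin{proof}
Let $\mathfrak q$ be a quotient of $\mathfrak g$ with non-zero radical, and let $V$ be a minimal non-zero Abelian ideal of $\mathfrak q$. The adjoint action of $\mathfrak q$ on $V$ is irreducible, so its image is reductive. The semisimple part of the image is compact by amenability, and the centre consists of real or complex scalars by Schur's lemma. Hence, for a suitable inner product on $V$,
\begin{equation}\label{eq:conf}
\ad Y|_V\in\lambda(Y)\,\mathrm{Id}+\mathfrak{so}(V)\quad\text{with }\lambda(Y)\in\mathbb R,\qquad\text{for all }Y\in\mathfrak q.
\end{equation}

Let $\mathfrak g$ be of type R. If it is semisimple, then $G$ is compact. If not, take $\mathfrak q=\mathfrak g$. Then $\lambda=0$, so $G$ acts on $V$ by isometries, and $\exp v$ is bounded for every $v\in V$.

If $\mathfrak g$ is not of type R, let $\mathfrak q$ be a quotient of least dimension which is not of type R. Compact Lie algebras are of type R, so $\mathfrak q$ has a non-zero radical. As $\mathfrak q/V$ is of type R, we have $\lambda(Y)\neq0$ for some $Y$. The generalised eigenspaces of $\ad Y$ with purely imaginary eigenvalues then give a subalgebra $\mathfrak h$ complementary to $V$. By \eqref{eq:conf}, $\mathfrak q=V\rtimes\mathfrak h$ maps to the Lie algebra of the similarity group of $V$, with $V$ acting by translations. The corresponding homomorphism of the universal cover of $G$ has in its image all translations and a similarity which is not an isometry. Only the identity commutes with all these maps. So the homomorphism is trivial on the centre, and it descends to $G$.
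\end{proof}

\begin{thm}\label{thm:connected}
Let $G$ be connected. If $G$ has polynomial growth, then the conclusion of Theorem \ref{thm:lc} holds. Otherwise there are a left F{\o}lner sequence $\F$ and a $G$-system which is $\F$-mean equicontinuous, hence $\EF$-continuous, but neither satisfies \ref{c4} nor is Weyl mean equicontinuous.
\end{thm}
\begin{proof}
Let $G$ have polynomial growth. A non-trivial quotient of $G$ either has a non-trivial compact normal subgroup or is a Lie group of type R. In both cases it has a bounded element other than the identity, so Theorem \ref{thm:lc} applies.

Suppose that $G$ does not have polynomial growth. Lemma \ref{lem:lie}, applied to a Lie quotient with compact kernel, gives a homomorphism $\rho$ defined on $G$. We adapt the construction given in \cite[Section 3]{FGH25} for the homeomorphism group of the interval. Choose $\gamma\in G$ such that $\rho(\gamma)$ has ratio greater than $1$, and take its fixed point as the origin of $V$. Let $U$ be the closed unit ball of $V$. Let $X$ be the set of affine functions $x\colon V\to\mathbb R$ with $\max_U|x|=1$, with the metric $d(x,y)=\max_U|x-y|$. Define $gx\in X$ to be the positive multiple of $x\circ\rho(g)^{-1}$ lying in $X$. The constant functions $\pm\mathbf1$ are fixed points.

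Let $(\xi_i)$ be a sequence of distinct points of $V$ equidistributed for the standard Gaussian measure $\eta$. Every translation of $V$ is the commutator of $\rho(\gamma)$ and a translation. So there are commutators $t_i\in G$ such that $\rho(t_i)$ is the translation by $\xi_i$. Let $(B_n)$ be a left F{\o}lner sequence. Choose $0<r_n<1/n$ so that the balls $\xi_i+r_nU$, $i\le n$, are disjoint. Then choose $k_n$ so large that
\begin{equation}\label{eq:balls}
\rho(g)^{-1}U\subset\xi_i+r_nU\qquad\text{for all }i\le n\text{ and }g\in B_n\gamma^{k_n}t_i^{-1}.
\end{equation}
By \eqref{eq:balls} the sets $B_n\gamma^{k_n}t_i^{-1}$, $i\le n$, are disjoint. They have equal Haar measure, since the modular function is trivial on commutators. Their unions $F_n$ therefore form a left F{\o}lner sequence $\F$.

Each $x\in X$ is $1$-Lipschitz. So if $g$ is as in \eqref{eq:balls} and $|x(\xi_i)|\ge\eps>0$, then $gx$ is at distance $O(1/(n\eps))$ from the fixed point $\sgn x(\xi_i)\cdot\mathbf1$. Hyperplanes are $\eta$-null, so equidistribution yields
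\[
D_\F(x,y)=2\eta\{\xi\in V\colon\sgn x(\xi)\ne\sgn y(\xi)\}.
\]
This function is continuous by dominated convergence. The same estimate shows that the orbit closure of every non-constant $x$ contains both $\mathbf1$ and $-\mathbf1$, so \ref{c4} fails. For such $x$ we also get $D_W(x,\mathbf1)\ge\sup_{h\in G}D_\F(hx,\mathbf1)=2$. Since $x$ can be arbitrarily close to $\mathbf 1$, the system is not Weyl mean equicontinuous.
\end{proof}

\begin{rem}
The hypothesis of Theorem \ref{thm:lc} is thus necessary as well as sufficient, both for countable discrete groups and for connected groups. We do not know whether it is necessary for all locally compact second countable amenable groups.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Alp21} A. Alpeev, \emph{Examples of measures with trivial left and non-trivial right random walk tail boundary}, arXiv:2105.11359.

\bibitem{BF18} M. Bj\"orklund and A. Fish, \emph{Ergodic theorems for coset spaces}, J. Anal. Math. \textbf{135} (2018), 85--122.

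\bibitem{BI26} R. Brice\~no and G. Iommi, \emph{Continuous pointwise ergodicity for semigroup actions on locally compact spaces}, arXiv:2608.14175.

\bibitem{CKLP} F. Cai, D. Kwietniak, J. Li and H. Pourmand, \emph{On the properties of the mean orbital pseudo-metric}, J. Differential Equations \textbf{318} (2022), 1--19; arXiv:2303.11487.

\bibitem{DW20} T. Downarowicz and B. Weiss, \emph{When all points are generic for ergodic measures}, Bull. Pol. Acad. Sci. Math. \textbf{68} (2020), 117--132.

\bibitem{DM56} A. M. Duguid and D. H. McLain, \emph{FC-nilpotent and FC-soluble groups}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 391--398.

\bibitem{EK23} A. Erschler and V. A. Kaimanovich, \emph{Arboreal structures on groups and the associated boundaries}, Geom. Funct. Anal. \textbf{33} (2023), 694--748.

\bibitem{FHTV19} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, \emph{Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. (2) \textbf{190} (2019), 307--320.

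\bibitem{FTV19} J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, \emph{Strong amenability and the infinite conjugacy class property}, Invent. Math. \textbf{218} (2019), 833--851.

\bibitem{FGH25} G. Fuhrmann, M. Gr\"oger and T. Hauser, \emph{On the continuity of F{\o}lner averages}, J. Funct. Anal. (2025); arXiv:2303.17191.

\bibitem{FGL22} G. Fuhrmann, M. Gr\"oger and D. Lenz, \emph{The structure of mean equicontinuous group actions}, Israel J. Math. \textbf{247} (2022), 75--123.

\bibitem{Gui73} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{Jaw95} W. Jaworski, \emph{Strong approximate transitivity, polynomial growth, and spread out random walks on locally compact groups}, Pacific J. Math. \textbf{170} (1995), 517--533.

\bibitem{Jaw04} W. Jaworski, \emph{Countable amenable identity excluding groups}, Canad. Math. Bull. \textbf{47} (2004), 215--228.

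\bibitem{Jen73} J. W. Jenkins, \emph{Growth of connected locally compact groups}, J. Funct. Anal. \textbf{12} (1973), 113--127.

\bibitem{LYY21} J. Li, X. Ye and T. Yu, \emph{Mean equicontinuity, complexity and applications}, Discrete Contin. Dyn. Syst. \textbf{41} (2021), 359--393.

\bibitem{LZ98} V. Lin and M. Zaidenberg, \emph{Liouville and Carath\'eodory coverings in Riemannian and complex geometry}, Amer. Math. Soc. Transl. Ser. 2 \textbf{184} (1998), 111--130.

\bibitem{Lin01} E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. \textbf{146} (2001), 259--295.

\bibitem{McL56} D. H. McLain, \emph{Remarks on the upper central series of a group}, Proc. Glasgow Math. Assoc. \textbf{3} (1956), 38--44.

\bibitem{MZ55} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups}, Interscience, New York, 1955.

\bibitem{Neu54} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

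\bibitem{Pat88} A. L. T. Paterson, \emph{Amenability}, Amer. Math. Soc., Providence, RI, 1988.

\bibitem{XZ21} L. Xu and L. Zheng, \emph{Weak mean equicontinuity for a countable discrete amenable group action}, arXiv:2101.05935.

\bibitem{ZZ20} L. Zheng and Z. Zheng, \emph{A new metric for statistical properties of long time behaviors}, J. Differential Equations \textbf{269} (2020), 2741--2773.

\end{thebibliography}
\end{document}
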